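\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tM}{\widetilde M}
\newcommand{\one}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Anomalies in the Space of Coupling Constants\\ Force Multicritical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An anomaly in the periodicity of a $\theta$-angle is known to force a phase transition. We show that anomalies in several angles force many phases to meet, and we determine how many. Suppose that $r$ angles shift independent $\ZZ_N$-valued counterterms, with $N\ge3$, and that the theory is trivially gapped at generic couplings. Then for every $k\le r$ the locus where at least $k+1$ distinct phases meet has dimension at least $r-k$. In particular, $r+1$ phases meet at some point. No enhanced symmetry is needed, and the transitions may be of any order. These bounds are attained in every spacetime dimension. In quantum mechanics they give an exact $(r+1)$-fold degeneracy of the ground state. They follow from a theorem on cup products of anomalies that holds on any manifold of couplings. The case $N=2$ is a true exception: for $r\ge3$ the number of phases that must meet is at most $r$, though it is at least $r+1-\log_2r$.
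\end{abstract}

\tableofcontents

\section{Introduction and Summary}

C\'ordova, Freed, Lam and Seiberg \cite{CFLS1,CFLS2} extended 't Hooft anomaly matching to families of quantum field theories. Their main dynamical conclusion concerns a loop of couplings around which the theory returns to itself only up to a quantized counterterm. The theory cannot be trivially gapped at every point of such a loop. If it is trivially gapped at generic points, then two different phases must touch.

With several couplings this argument produces a wall of transitions across each anomalous loop. It does not say what happens where the walls cross. Once the theory is deformed, they might reconnect and avoid each other.

We show that the anomaly also controls these junctions. Throughout, a \emph{multicritical point} is a point where three or more phases meet, whatever the order of the transitions between them.

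\subsection{Anomalies and Phase Diagrams}\label{sec:def}

Let $M$ be a connected smooth manifold of couplings. Transport around a loop in $M$ multiplies the partition function by an invertible field theory of the background fields. Passing to deformation classes gives a homomorphism
\begin{equation}\label{alpha}
\alpha\colon\pi_1(M)\longrightarrow A ,
\end{equation}
where $A$ is the abelian group of counterterms that arise in this way. Thus $\alpha$ is onto. This is the part of the anomaly from which \cite{CFLS1} deduces phase transitions, and we call it simply the anomaly.

Let $\tM\to M$ be the covering with deck group $A$. A point of $\tM$ specifies both the couplings and the counterterm. If the theory at that point is trivially gapped, its long-distance limit is invertible, and the deformation class of the limit labels the phase. Adding the counterterm $a$ adds $a$ to the label. We use nothing else about the dynamics.

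\begin{definition}\label{def:pd}
A \emph{phase diagram} with anomaly $\alpha$ consists of a dense set $\Omega\subset M$, with preimage $\widetilde\Omega\subset\tM$, and a function $\ell\colon\widetilde\Omega\to A$ such that
\[
\ell(a\cdot y)=\ell(y)+a .
\]
For $x\in M$, choose $y\in\tM$ above $x$. The \emph{multiplicity} $\mu(x)\in\{1,2,\dots,\infty\}$ is the minimum, over neighborhoods $V$ of $y$, of the number of values of $\ell$ on $V\cap\widetilde\Omega$. We set
\[
\Sigma_k=\{x\in M:\mu(x)\ge k+1\}.
\]
\end{definition}

The number $\mu(x)$ does not depend on $y$. It counts the distinct phases that meet at $x$. The sets $\Sigma_k$ are closed. The walls make up $\Sigma_1$, the triple points lie in $\Sigma_2$, and so on.

\begin{remark}\label{rem:cosets}
The physical labels may lie in a group larger than $A$. In that case choose a representative of each coset of $A$, and subtract from each label the representative of its coset. The result satisfies Definition~\ref{def:pd}, and the multiplicity can only decrease. So our lower bounds apply to the physical labels too.
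\end{remark}

\subsection{How Many Phases Must Meet}

First take $r$ angles, so that $M=T^r=\RR^r/2\pi\ZZ^r$. By the Smith normal form, after an integral change of basis $\alpha$ is the reduction of the first $m$ coordinates of $\ZZ^r$ onto
\begin{equation}\label{smith}
A=\ZZ_{N_1}\times\dots\times\ZZ_{N_m},\qquad N_1\mid N_2\mid\dots\mid N_m,\qquad N_1\ne1 .
\end{equation}
We allow $N_i=0$, with $\ZZ_0=\ZZ$. The basic case is $A=\ZZ_N^r$.

\begin{theorem}\label{thm:torus}
Suppose $N_1\neq2$. In every phase diagram on $T^r$ with the anomaly \eqref{smith}, and for every $k\le m$, the set $\Sigma_k$ is nonempty and has covering dimension at least $r-k$. In particular, at least $m+1$ phases meet at some point.

This is optimal. In every spacetime dimension there is a family with this $\alpha$ for which $\dim\Sigma_k=r-k$ for all $k\le m$, and $\Sigma_{m+1}$ is empty.
\end{theorem}

The case $k=1$ corresponds to the transition found in \cite{CFLS1}. For $m=r$ the theorem complements the Gibbs phase rule. That rule permits $k+1$ phases to coexist in codimension $k$, and the anomaly requires such a junction for every $k\le r$.

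The lower bound comes from a statement about arbitrary $M$. Let $q$ be an odd prime or $q=4$, and let $p$ be the prime dividing $q$.

\begin{theorem}\label{thm:cup}
Let $\chi_1,\dots,\chi_k\colon A\to\ZZ_q$ be homomorphisms, and let $a_i\in H^1(M;\FF_p)$ be the reduction of $\chi_i\circ\alpha$ modulo $p$. For every phase diagram with anomaly $\alpha$,
\[
a_1\cup\dots\cup a_k=0\quad\text{in }H^k(M\setminus\Sigma_k;\FF_p).
\]
Hence every $k$-cycle on which this product is nonzero contains a point where at least $k+1$ phases meet.
\end{theorem}

The anomaly action need not contain any term that couples different angles. The constraint comes from multiplying its components in the cohomology of $M$.

The hypothesis $N_1\ne2$ cannot be dropped. Let $D_2(r)$ be the least possible value of $\max\mu$ among phase diagrams on $T^r$ with $A=\ZZ_2^r$.

\begin{theorem}\label{thm:two}
For $r=1,2,3,4$ we have $D_2(r)=2,3,3,4$. For all $r\ge3$,
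\[
r+1-\lfloor\log_2r\rfloor\;\le\;D_2(r)\;\le\;r .
\]
For each $r\ge3$ there is a real-analytic family of $r$-qubit Hamiltonians with this anomaly whose ground state is never more than $r$-fold degenerate.
\end{theorem}

We do not determine $D_2(r)$ exactly for $r\ge5$. Nor do we treat anomalies of higher degree on $M$, such as that of a complex fermion mass, which need not produce walls at all.

\subsection{Relation to Earlier Work}

The argument for a single loop appears in \cite{CFLS1,CFLS2}, following arguments that used time reversal or charge conjugation \cite{GKKS,KT}. It has since been extended to diabolical loci surrounded by topologically nontrivial gapped families \cite{HKT,DDKLPT,ME}, and to generalized families \cite{BI}. Ando and Thorngren \cite{AT} derive from a family anomaly a divisibility condition on the ground-state degeneracy of a topological field theory. There the degeneracy is constant over the family, whereas here it is generically one and we bound how high it must jump.

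Triple points are known in particular models with two angles. They have been found by solving the model in a limit, or with the help of extra symmetry at special angles \cite{LWMA,TS,KK}. We know of no earlier result that derives a junction of three or more phases from \eqref{alpha} alone.

Two special cases of our lower bound reduce to classical topology. For $A=\ZZ^r$ the existence of an $(r+1)$-fold point is essentially Lebesgue's covering theorem \cite{HW}. For a prime $p>k$, the group acts freely on the space $X_k$ of section~\ref{sec:mix}, and the usual dimension argument for Borsuk--Ulam theorems applies \cite{Dold}.

Neither argument handles a fixed $N$ and arbitrary $r$. The torus version of Lebesgue's theorem \cite[Corollary 3.3]{Mat} says only that, without an $(r+1)$-fold point, some phase wraps a cycle. For finite $A$ this is allowed. The free-action argument stops at triple points for $N=3$, and at walls for $N=4$. The closest mathematical results are the theorems on partial coincidences along group orbits \cite{CL,Vol,KV}. However, Volovikov's numerical index \cite{Vol} of a torus with the translation action of $\ZZ_p^r$ equals $2$ for every $r$, so it does not detect our bound.

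From that subject we take the test space and its standard open cover \cite{Schwarz,Vol,KV}, and the use of equivariant cohomology as an obstruction \cite{FH}. The new step is Proposition~\ref{prop:van}, which controls the points with nontrivial stabilizer. Theorem~\ref{thm:two} shows that these points can change the answer.

\subsection{Examples and Outline}

Section~\ref{sec:qm} treats a particle on a torus. It converts Theorem~\ref{thm:torus} into a statement about level crossing and gives a model that attains the bound. Section~\ref{sec:gauge} extends that model to all dimensions and discusses gauge theories in two and four dimensions.

Sections~\ref{sec:eq}--\ref{sec:two} are mathematical. Section~\ref{sec:eq} turns phase diagrams into equivariant maps. Section~\ref{sec:proof} proves Theorem~\ref{thm:cup} and the lower bound in Theorem~\ref{thm:torus}. Section~\ref{sec:two} proves Theorem~\ref{thm:two}.

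The theorems and the quantum-mechanical statements are unconditional. The applications to interacting field theories rest on standard physical assumptions, which we state where they are used.

\section{A Particle on a Torus}\label{sec:qm}

Let $\phi\in\RR^r/2\pi\ZZ^r$ be the position of a particle and $P=-i\,\partial/\partial\phi$ its momentum. We study
\begin{equation}\label{ham}
H(\theta)=\frac12\,Q\Big(P-\frac{\theta}{2\pi}-b(\phi)\Big)+U(\phi).
\end{equation}
Here $Q$ is a positive definite quadratic form. The smooth potentials $b$ and $U$ are invariant under each shift $\phi_i\to\phi_i+2\pi/N$ and are otherwise arbitrary. The model has a $\ZZ_N^r$ symmetry. In general it has neither charge conjugation nor time reversal at any $\theta$.

\subsection{The Anomaly}

Let $e_i$ be the standard basis of $\ZZ^r$. The unitary operator $W_i=e^{i\phi_i}$ carries charge $e_i$, and
\begin{equation}\label{W}
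H(\theta+2\pi e_i)=W_i\,H(\theta)\,W_i^{-1}.
\end{equation}
So the spectrum is periodic while the charges shift. The anomaly $\alpha$ is the reduction $\ZZ^r\to A=\ZZ_N^r$. If $E_a(\theta)$ is the lowest energy in the sector of charge $a\in A$, then
\begin{equation}\label{cov}
E_{a+\alpha(n)}(\theta+2\pi n)=E_a(\theta),\qquad n\in\ZZ^r .
\end{equation}
Each $E_a$ is continuous, because $\theta$ enters only the lower-order terms of an elliptic operator on a compact manifold.

\subsection{Dynamical Consequences: Multiple Level Crossing}

\begin{corollary}\label{cor:energy}
Let $A$ in \eqref{smith} be finite, with $N_1\ge3$. Let $E_a\colon\RR^r\to\RR$ be any continuous functions obeying \eqref{cov}. For $k\le m$, the set of $\theta\in T^r$ at which $\min_aE_a(\theta)$ is attained by at least $k+1$ values of $a$ is nonempty and has dimension at least $r-k$.
\end{corollary}

\begin{proof}
The $E_a$ descend to $\tM$. Take $\Omega=T^r$. In each fiber of $\tM\to T^r$ choose a point $y$, and let $\ell(y)$ be any $a$ that minimizes $E_a(y)$. Extend $\ell$ equivariantly. By \eqref{cov}, $\ell(y)$ is then a minimizer for every $y$. By continuity, every minimizer at a point sufficiently close to $y$ is a minimizer at $y$. So the number of minimizers is at least $\mu$, and Theorem~\ref{thm:torus} applies.
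\end{proof}

Thus for $N\ge3$, and for every $Q$, $b$ and $U$, the Hamiltonian \eqref{ham} has at least $r+1$ exactly degenerate ground states of distinct charges at some $\theta$. For comparison, $r$ decoupled free rotors have $2^r$ ground states at $\theta=(\pi,\dots,\pi)$. Interactions can split that crossing, but an $(r+1)$-fold crossing always remains, however strong they are.

\subsection{A Solvable Case That Attains the Bound}

For $b=U=0$ the energies are $\frac12Q(n-v)$, where $n\in\ZZ^r$ and $v=\theta/2\pi$. Identify $\ZZ^r$ with $\ZZ^{r+1}/\ZZ\one$, where $\one=(1,\dots,1)$, and take
\begin{equation}\label{Q}
Q(v)=\sum_{0\le i<j\le r}(v_i-v_j)^2 .
\end{equation}
The phase diagram is the classical tiling by permutohedra \cite{CS}. We prove the one property we need.

\begin{lemma}\label{lem:vor}
For every $v$, the points $n\in\ZZ^r$ minimizing $Q(n-v)$ are affinely independent.
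\end{lemma}

\begin{proof}
Work in $\ZZ^{r+1}$. Let $n,n'$ be minimizers, with componentwise minimum $n^-$ and maximum $n^+$. The vectors $u=n-n^-$ and $u'=n'-n^-$ are nonnegative and have disjoint supports. All off-diagonal entries of the matrix of $Q$ equal $-1$, so
\[
Q(n^+-v)+Q(n^--v)-Q(n-v)-Q(n'-v)=-2\Big(\sum_iu_i\Big)\Big(\sum_iu_i'\Big).
\]
The left side is nonnegative, so $u=0$ or $u'=0$. The minimizers are therefore totally ordered componentwise. They are also permuted by adding $\one$.

Fix a minimizer $n^0$. Modulo $\one$, every other minimizer lies strictly between $n^0$ and $n^0+\one$. The differences $n-n^0$ are then the indicator vectors of a chain of nonempty proper subsets of $\{0,\dots,r\}$. These are linearly independent modulo $\one$.
\end{proof}

So there are never more than $r+1$ ground states. Moreover, the condition that $k+1$ given affinely independent lattice points have equal energy consists of $k$ independent affine equations for $v$. The locus with at least $k+1$ ground states therefore has dimension at most $r-k$.

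The $(r+2)$nd level lies a uniform distance above the first, by compactness of $T^r$. Hence the degeneracy stays at most $r+1$ when a small potential breaks $U(1)^r$ to $\ZZ_N^r$.

\section{Gauge Theories}\label{sec:gauge}

\subsection{Free Gauge Fields in Any Dimension}\label{sec:top}

In $d$ spacetime dimensions take $m$ compact $(d-1)$-form gauge fields $c^i$, with Euclidean action
\begin{equation}
\mathcal S=\int\frac12(Q^{-1})_{ij}\,dc^i\wedge*dc^j-\frac{i}{2\pi}\int\theta_i\,dc^i .
\end{equation}
Let $Q$ be the form \eqref{Q} of rank $m$. For $d=1$ this is the free particle, and for $d=2$ it is Maxwell theory with gauge group $U(1)^m$.

On a closed connected oriented space of volume $V$, the only degrees of freedom are the holonomies of the $c^i$. The states are labelled by an electric flux $n\in\ZZ^m$ and have energy $\frac V2Q(n-\theta/2\pi)$. The flux is the charge under a $U(1)^m$ symmetry of degree $d-1$. We couple backgrounds to the subgroup whose character group is $A$. Where the minimizing $n$ is unique, the theory is trivially gapped and its label is the image of $n$ in $A$.

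Adjoin $r-m$ angles on which nothing depends. The resulting family has the anomaly \eqref{smith}. By Lemma~\ref{lem:vor} it has $\dim\Sigma_k\le r-k$ and $\Sigma_{m+1}=\emptyset$. Together with the lower bound, this proves the optimality statement in Theorem~\ref{thm:torus}. It also shows that $D_2(r)\le r+1$.

\subsection{QED${}_2$ with Gauge Group $U(1)^r$}

Now add matter in $d=2$, with charges spanning a finite-index sublattice $\Lambda\subset\ZZ^r$. The one-form symmetry divides the Hilbert space into sectors labelled by the electric flux in $A=\ZZ^r/\Lambda$. Shifts of $\theta$ permute the sectors as in \eqref{cov}; see \cite[\S4.2]{CFLS1} for $r=1$.

Take $\Lambda=N\ZZ^r$ with $N\ge3$, and assume that the vacuum energy density of each sector is continuous in $\theta$. By Corollary~\ref{cor:energy}, at some $\theta$ at least $r+1$ sectors share the lowest energy density. Probe charges that interpolate between these sectors then have zero string tension. No mass gap is assumed.

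Alternatively, give each $U(1)$ factor $N$ scalars of unit charge, and allow any interactions that preserve $PSU(N)^r$. This class includes $r$ coupled $\mathbb{CP}^{N-1}$ models. A $2\pi$ shift of $\theta_i$ produces the counterterm $\frac{2\pi}{N}\int w_2$ for the $i$th flavor bundle \cite[\S4.3]{CFLS1}, so $A=\ZZ_N^r$. If the theory is trivially gapped at generic $\theta$ and $N\ge3$, then $r+1$ distinct symmetry-protected phases meet at some point.

\subsection{Yang--Mills Theory in $4d$}

Consider gauge group $SU(N)^r$ with $N\ge3$, and any matter and interactions that preserve the $\ZZ_N^r$ one-form symmetry. On spin manifolds each angle shifts its own counterterm of order $N$ \cite{GKKS,CFLS2}, so again $A=\ZZ_N^r$. If the theory is trivially gapped at generic angles, Theorem~\ref{thm:torus} gives a point where $r+1$ confining phases meet.

There is also a statement that is independent of the infrared phase. Put the theory on a spatial three-torus, with one unit of 't Hooft magnetic flux in the $12$-plane for each factor. A $2\pi$ shift of $\theta_i$ changes the $i$th electric flux in the third direction by one unit \cite{tH,vB}. So the lowest energies in these electric flux sectors obey \eqref{cov}. Assume only that they are continuous in $\theta$. Then at every volume there is a value of $\theta$ with at least $r+1$ exactly degenerate ground states.

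\section{Phase Diagrams and Equivariant Cohomology}\label{sec:eq}

\subsection{Equivariant Cohomology}

For a finite group $G$ acting on a space $Z$, write $Z_{hG}=(EG\times Z)/G$ and $H_G^*(Z)=H^*(Z_{hG};\FF_p)$. Classes on $BG$ pull back to $H^*_G(Z)$, compatibly with equivariant maps. We use three standard facts \cite{Hatcher,AP}.

\begin{enumerate}
\item[(i)] If $Z\to Z/G$ is a principal $G$-bundle, then $H_G^*(Z)=H^*(Z/G;\FF_p)$. For an orbit, $H^*_G(G/H)=H^*(BH;\FF_p)$.

\item[(ii)] If open sets $V_1,\dots,V_n$ cover a space and the class $b_i$ vanishes on $V_i$, then $b_1\cdots b_n=0$. Indeed, $b_i$ lifts to a class relative to $V_i$, so the product lifts to a class relative to the whole space.

\item[(iii)] If $G=\ZZ_q^k$ with $q$ an odd prime or $q=4$, then every $x\in H^1(BG;\FF_p)=\mathrm{Hom}(G,\FF_p)$ has $x^2=0$. For odd $p$ this is graded commutativity. For $q=4$, the square is the Bockstein of $x$, which vanishes because $x$ lifts to $\ZZ_4$.
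\end{enumerate}

\subsection{Mixtures of Phases}\label{sec:mix}

Let $G$ be a finite abelian group, and let $\Delta$ be the simplex of probability measures on $G$. The group acts on $\Delta$ by translation. For $1\le k<|G|$ define
\begin{equation}
X_k=\{w\in\Delta:\ w\text{ is supported on at most }k\text{ elements}\}.
\end{equation}
This is the $(k-1)$-skeleton of $\Delta$. Barycentric subdivision makes it a $G$-CW complex of dimension $k-1$. If a subgroup $H$ preserves a subset $S\subset G$, then $S$ is a union of cosets, so
\begin{equation}\label{div}
|H|\ \text{divides}\ |S| .
\end{equation}

\begin{lemma}\label{lem:map}
Let $\chi\colon A\to G$ be onto, and let $\widehat M=\tM/\ker\chi$. For any phase diagram there is a continuous $G$-equivariant map to $X_k$ from the part of $\widehat M$ lying over $M\setminus\Sigma_k$.
\end{lemma}

\begin{proof}
The function $\chi\circ\ell$ descends to a dense subset of $\widehat M$. Let $F_g$ be the closure of the set where it equals $g$. These finitely many closed sets cover $\widehat M$, and $h\cdot F_g=F_{g+h}$. A point over $x$ lies in at most $\mu(x)$ of them.

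Choose a $G$-invariant metric. Let $d_g(y)$ be the distance from $y$ to $F_g$, and let $\delta(y)$ be the $(k+1)$st smallest of the numbers $d_g(y)$, counted with repetition. Over $M\setminus\Sigma_k$ we have $\delta>0=\min_gd_g$. So at least one, and at most $k$, of the continuous functions
\[
w_g=\max(\delta-d_g,0)
\]
are nonzero at each point. They obey $w_{g+h}(h\cdot y)=w_g(y)$. Dividing by their sum gives the map.
\end{proof}

The next lemma is a converse. It shows that every such map on the torus comes with a physical system.

\begin{lemma}\label{lem:real}
Let $M=T^r$ and $A=G=\ZZ_N^r$. Suppose there is a continuous equivariant map $w\colon\tM\to X_k$. Then there is a real-analytic family of $\ZZ_N^r$-symmetric Hamiltonians on $\CC[G]$ obeying \eqref{W}, whose ground state is unique on a dense open set and at most $k$-fold degenerate everywhere. Its phase diagram has $\mu\le k$.
\end{lemma}

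\begin{proof}
Set $E_g=-w_g$, so that $E_g(\theta)=E_0(\theta-2\pi g)$. The $(k+1)$st smallest of the $E_g$ exceeds the smallest by at least $1/k$. This separation stays positive if we replace $E_0$ by a uniformly close trigonometric polynomial on $\tM$, and each $E_g$ by its translate. Choose the polynomial to be invariant under no nonzero element of $G$. Then $E_g-E_h$ is a nonzero analytic function for $g\ne h$, so its zero set is nowhere dense. Take $H=\sum_gE_g\,|g\rangle\langle g|$, where $|g\rangle$ has charge $g$, and $W_i|g\rangle=|g+e_i\rangle$.
\end{proof}

\section{Products of Anomalies}\label{sec:proof}

In this section $q$ is an odd prime or $4$, $p$ is the prime dividing $q$, and $G=\ZZ_q^k$. Let $x_1,\dots,x_k\in H^1(BG;\FF_p)$ be the coordinates reduced modulo $p$.

\subsection{A Vanishing Theorem}

If $G$ acted freely on $X_k$, then $H^k_G(X_k)$ would vanish for dimensional reasons. For $k\ge p$ the action is not free, and this group is in general nonzero. The class we need vanishes nonetheless.

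\begin{proposition}\label{prop:van}
The product $x_1\cdots x_k$ is zero in $H^k_G(X_k)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the singular set.} Let $Y\subset X_k$ be the subcomplex of points with nontrivial stabilizer. The space $X_k$ is obtained from $Y$ by attaching free cells $G\times D^j$ with $j\le k-1$. By (i), each such cell contributes to relative equivariant cohomology only in degree $j$. Hence $H_G^k(X_k,Y)=0$, and the restriction
\[
H^k_G(X_k)\longrightarrow H^k_G(Y)
\]
is injective. It suffices to prove vanishing on $Y$, which we may assume nonempty.

\emph{Step 2: a cover of $Y$ by few sets.} List the weights of $w\in X_k$ in decreasing order, $\lambda_1\ge\lambda_2\ge\cdots$. For $1\le j\le k$ let
\[
U_j=\{w\in X_k:\lambda_j>\lambda_{j+1}\}.
\]
These invariant open sets cover $X_k$, because $\lambda_1>0=\lambda_{k+1}$. On $U_j$ the set $S_j(w)\subset G$ of the $j$ heaviest elements is well defined, locally constant and equivariant.

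If $w\in Y\cap U_j$, its stabilizer is a nontrivial $p$-group preserving $S_j(w)$. By \eqref{div}, $p$ divides $j$. So $Y$ is covered by the sets $U_j$ with $p\mid j$.

\emph{Step 3: products on one set.} Let $n_j$ be the largest integer with $q^{n_j}\mid j$. We claim that any product of $n_j+1$ of the $x_i$ vanishes in $H_G^*(U_j)$.

The map $S_j$ sends $U_j$ equivariantly to the finite $G$-set of $j$-element subsets of $G$. By (i) it is enough to check the claim on $BH$, where $H$ is the stabilizer of such a subset. Let $s$ be the dimension of the image of $H$ in $G/pG=\FF_p^k$. Any $s$ elements of $\ZZ_q^k$ that are independent modulo $p$ extend to a basis, so they generate a subgroup of order $q^s$. Thus $q^s$ divides $|H|$, which divides $j$. This gives $s\le n_j$.

The restrictions of the $x_i$ to $H$ span a space of dimension $s$. By (iii) every element of this space squares to zero. So any product of more than $s$ of them vanishes, which proves the claim.

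\emph{Step 4: counting.} The number of factors needed for all the sets in Step 2 is
\begin{equation}\label{count}
\sum_{j\le k,\ p\mid j}(n_j+1)=\Big\lfloor\frac kp\Big\rfloor+\sum_{i\ge1}\Big\lfloor\frac k{q^i}\Big\rfloor\le k\Big(\frac1p+\frac1{q-1}\Big)\le\frac56\,k .
\end{equation}
The last inequality holds for $q=p\ge3$ and for $(p,q)=(2,4)$. We can therefore choose disjoint blocks among $x_1,\dots,x_k$, with one block of size $n_j+1$ for each $j\le k$ divisible by $p$. By Step 3 the product of that block vanishes on $Y\cap U_j$. Applying (ii) to $Y_{hG}$ shows that $x_1\cdots x_k=0$ in $H^k_G(Y)$.
\end{proof}

\subsection{The Multicritical Loci}

\begin{proof}[Proof of Theorem~\ref{thm:cup}]
Let $\chi=(\chi_1,\dots,\chi_k)\colon A\to G$. The $a_i$ are the pullbacks of the $x_i$ under the map $M\to BG$ determined by $\chi\circ\alpha$.

If $\chi$ is not onto, neither is its reduction modulo $p$. The $a_i$ are then linearly dependent, and their product vanishes by (iii).

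If $\chi$ is onto, Lemma~\ref{lem:map} and (i) give a ring homomorphism
\[
H^*_G(X_k)\longrightarrow H^*(M\setminus\Sigma_k;\FF_p)
\]
that sends $x_i$ to $a_i$. Now apply Proposition~\ref{prop:van}.
\end{proof}

\begin{corollary}\label{cor:dim}
Let $M$ be closed and oriented, of dimension $n$. If $a_1\cdots a_k\neq0$ on $M$, then $\Sigma_k$ is nonempty and $\dim\Sigma_k\ge n-k$.
\end{corollary}

\begin{proof}
By Poincar\'e duality there is $b\in H^{n-k}(M;\FF_p)$ with $a_1\cdots a_k\,b\ne0$. If $b$ vanished on an open neighborhood of $\Sigma_k$, then Theorem~\ref{thm:cup} and (ii) would make this product zero. So $b$ is nonzero on every such neighborhood. It is therefore nonzero in the \v Cech group $\check H^{n-k}(\Sigma_k;\FF_p)$, which is the direct limit over neighborhoods. The \v Cech cohomology of a compact metric space vanishes above its covering dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
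Since $N_1\neq1,2$, it is divisible by an odd prime or by $4$. Call this divisor $q$. It divides every $N_i$, so we may take $\chi_i$ to be the $i$th coordinate of $A$ modulo $q$. Then $a_i$ is the class of $d\theta_i/2\pi$ modulo $p$, and $a_1\cdots a_k\ne0$ on $T^r$ for $k\le m$. Corollary~\ref{cor:dim} gives the lower bound. The models of section~\ref{sec:top} attain it.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cup} does not require $M$ to be compact. This lets us treat theories with open regions that are gapless, topologically ordered or symmetry breaking. Let $B$ be the closure of the interior of the set where the theory is not trivially gapped. Apply the theorem, with Remark~\ref{rem:cosets}, to each component of $M\setminus B$. It follows that every $k$-cycle on which $a_1\cdots a_k\ne0$ either meets $B$ or contains a junction of $k+1$ trivially gapped phases.
\end{remark}

\section{Anomalies of Order Two}\label{sec:two}

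For $q=2$ both (iii) and \eqref{count} fail. We now show that the conclusion fails too, and bound the amount by which it can fail. In this section $G=\ZZ_2^r$ and $\tM=\RR^r/4\pi\ZZ^r$. We write $g_i$ for the $i$th generator of $G$ in the group ring. By Lemmas~\ref{lem:map} and~\ref{lem:real}, for $k<2^r$,
\begin{equation}\label{crit}
D_2(r)\le k\quad\Longleftrightarrow\quad\text{there is an equivariant map }\tM\to X_k .
\end{equation}

\subsection{Two Angles}

\begin{proposition}\label{prop:r2}
For $r=2$ there is no equivariant map $\tM\to X_2$.
\end{proposition}

\begin{proof}
The space $X_2$ is the complete graph on four vertices. Its quotient by $G$ is a tripod. The stabilizers are $\ZZ_2$ at the three ends and trivial elsewhere. So the fundamental group of $(X_2)_{hG}$ is the free product $\ZZ_2*\ZZ_2*\ZZ_2$. An equivariant map would factor the surjection $\pi_1(T^2)\to\ZZ_2^2$ through this group. By the Kurosh subgroup theorem its abelian subgroups are cyclic, so this is impossible.
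\end{proof}

\subsection{Removing the Highest Junction}

\begin{lemma}\label{lem:rp}
For $r\ge3$, the image of $[T^r]$ in $H_r(BG;\ZZ)$ is a sum of classes coming from subgroups of order at most $r$.
\end{lemma}

\begin{proof}
First let $r$ be odd. For nonzero $v\in G$, let $\iota_v\colon\RP^r\to B\langle v\rangle\to BG$ be the standard map. We claim that
\begin{equation}\label{rp}
[T^r]=\sum_{v\ne0}(\iota_v)_*[\RP^r]\quad\text{in }H_r(BG;\ZZ).
\end{equation}
By the K\"unneth formula this group is killed by $2$, so it injects into homology modulo $2$. It is therefore enough to pair both sides with each monomial $x_1^{c_1}\cdots x_r^{c_r}$ of degree $r$ in $H^*(BG;\FF_2)=\FF_2[x_1,\dots,x_r]$.

The left side gives $1$ on $x_1\cdots x_r$ and $0$ on the other monomials. The right side gives
\[
\sum_{v\in\FF_2^r}v_1^{c_1}\cdots v_r^{c_r}=\prod_{i=1}^r\ \sum_{v_i\in\FF_2}v_i^{c_i},
\]
with the convention $0^0=1$. This equals $1$ exactly when every $c_i$ is positive, that is, for $x_1\cdots x_r$. This proves \eqref{rp}, in which the subgroups have order $2$.

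For even $r\ge4$, write $T^r=T^{r-1}\times S^1$ and apply \eqref{rp} to the first factor. The resulting classes $[\RP^{r-1}\times S^1]$ come from subgroups of order $4\le r$.
\end{proof}

\begin{proposition}\label{prop:upper}
For $r\ge3$ there is an equivariant map $\tM\to X_r$.
\end{proposition}

\begin{proof}
Write $X=X_r$. As the $(r-1)$-skeleton of $\Delta$, it is simply connected, and the pair $(\Delta,X)$ is $(r-1)$-connected. Hence $\pi_1(X_{hG})=G$, and $(\Delta_{hG},X_{hG})$ is $(r-1)$-connected. Let $f\colon T^r\to\Delta_{hG}\simeq BG$ classify the covering $\tM$. It suffices to deform $f$ into $X_{hG}$, since passing to coverings then gives an equivariant map $\tM\to EG\times X\to X$.

Give $T^r$ its product cell structure. By connectivity we can deform $f$ so that the $(r-1)$-skeleton maps into $X_{hG}$. The single top cell then defines an obstruction
\[
o\in\Pi:=\pi_r(\Delta_{hG},X_{hG}).
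\]
The $i$th cell of dimension $r-1$ appears as two opposite faces of the top cell. Changing the deformation on it by $b\in\Pi$ changes $o$ by $\pm(g_i-1)b$. So we can arrange $o=0$ provided $o$ vanishes in the coinvariants $\Pi/\sum_i(g_i-1)\Pi$.

By the relative Hurewicz theorem \cite[Theorem 4.37]{Hatcher}, these coinvariants are $H_r(\Delta_{hG},X_{hG};\ZZ)$. The class of $o$ in this group is the image of $f_*[T^r]$. It remains to show that $f_*[T^r]$ comes from $H_r(X_{hG};\ZZ)$.

A subgroup $H$ of order at most $r$ fixes a point of $X$, namely the uniform measure on $H$. So $BH\to BG$ factors through $X_{hG}$ up to homotopy. Lemma~\ref{lem:rp} completes the proof.
\end{proof}

\begin{remark}
The following picture for $r=3$ is not needed for the proof. In the tiling defined by \eqref{Q}, the map $\theta\to-\theta$ reverses orientation and preserves all labels modulo $2$. The quadruple points thus come in pairs that involve the same four phases with opposite orientations, and such a pair can annihilate. For $N\ge3$ the map does not preserve the labels.
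\end{remark}

\subsection{The Loss Is at Most Logarithmic}

The next argument uses shifted subgroups, a tool from modular representation theory \cite{Carlson} that is also standard in the study of group actions \cite{AP}.

\begin{proposition}\label{prop:lower}
If there is an equivariant map $\tM\to X_k$, then $r\le k-1+\lfloor\log_2k\rfloor$.
\end{proposition}

\begin{proof}
Put $s=\lfloor\log_2k\rfloor$ and $n=r-s$. We must show $n\le k-1$, and may assume $n\ge1$. Let $\FF$ be an infinite field of characteristic $2$, and let
\[
R=\FF[G]=\FF[t_1,\dots,t_r]/(t_i^2),\qquad t_i=g_i-1 .
\]
The cellular chain complex of $\tM$ is the Koszul complex $K=R\otimes\Lambda(\epsilon_1,\dots,\epsilon_r)$, with $\partial\epsilon_i=t_i$. Let $C$ be the cellular chain complex of the subdivided $X_k$. It vanishes above degree $k-1$. By \eqref{div}, its terms are sums of modules $\FF[G/H]$ with $H$ of rank at most $s$. Equivariant cellular approximation gives an $R$-linear chain map $K\to C$ that preserves the augmentations to $\FF$.

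Let $\mathfrak m$ be the maximal ideal of $R$. The map $g\mapsto g-1$ identifies $\FF\otimes G$ with $\mathfrak m/\mathfrak m^2$. Since $\FF$ is infinite, there is an $n$-dimensional subspace that meets $\FF\otimes H$ trivially for every $H$ of rank at most $s$. Represent a basis of it by $u_j=\sum_ic_{ji}t_i$. These elements square to zero, so they give an action of
\[
R'=\FF[u_1,\dots,u_n]/(u_j^2).
\]

Each $\FF[G/H]$ occurring in $C$ is free over $R'$. To see this, note that the $u_j$ are independent in its cotangent space $\FF\otimes(G/H)$. They extend to a minimal set of generators $y_1,\dots,y_l$ of its maximal ideal, where $l$ is the rank of $G/H$. Every element of that ideal squares to zero. So we obtain a surjection $\FF[y_1,\dots,y_l]/(y_i^2)\to\FF[G/H]$, and it is an isomorphism because both sides have dimension $2^l$.

Let $K'$ be the Koszul complex of $u_1,\dots,u_n$ over $R'$. Sending its $j$th generator to $\sum_ic_{ji}\epsilon_i$ defines a chain map $K'\to K$. Let $L$ be the minimal free resolution of $\FF$ over $R'$. It is the tensor product of the $n$ periodic resolutions with differentials $u_j$. Truncating each factor above degree one exhibits $K'$ as a subcomplex of $L$.

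Since $C$ is free over $R'$, there is an augmentation-preserving chain map $C\to L$. By the comparison theorem for resolutions, the composite
\[
K'\longrightarrow K\longrightarrow C\longrightarrow L
\]
is chain homotopic to the inclusion. After tensoring with $\FF$ over $R'$, both $K'$ and $L$ have zero differential, so the two maps become equal. The inclusion remains nonzero in degree $n$. Hence $C_n\neq0$, and $n\le k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Section~\ref{sec:top} gives $D_2(r)\le r+1$. For $r\ge3$, Proposition~\ref{prop:upper} and Lemma~\ref{lem:real} give $D_2(r)\le r$, together with the stated family on $r$ qubits.

By \eqref{crit} and Proposition~\ref{prop:lower}, if $D_2(r)\le k\le r$ then $r\le k-1+\lfloor\log_2k\rfloor$. Taking $k=D_2(r)$ gives the general lower bound for $r\ge3$. The same inequality excludes $(r,k)=(1,1)$, $(3,2)$ and $(4,3)$, so $D_2(1)=2$, $D_2(3)=3$ and $D_2(4)=4$. Proposition~\ref{prop:r2} gives $D_2(2)=3$.
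\end{proof}

\end{document}
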